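\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\inn}{\mathbin{\lrcorner}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Geodesic fields in the large for variational problems with several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hamilton--Jacobi equation $\mathcal{H}(q,dS)=0$ of the finite dimensional Hamiltonian formalism for fields. For the theories of Weyl, Carath\'eodory and Lepage--Dedecker we give a necessary and sufficient condition for an extremal to be embedded, in the large, in a geodesic field of minimizing type: its second variation must remain coercive when it is coupled to gauge fields. This is in general strictly stronger than Jacobi's condition. We also show that caustics can be avoided as soon as there are two independent variables. For a convex Hamiltonian every smooth subsolution is a uniform limit of smooth solutions. For relativistic scalar, string and Yang--Mills fields every extremal is embedded in a smooth solution, on arbitrarily large compact regions.
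\end{abstract}

\section{Introduction}

The Hamiltonian description of a mechanical system consists of the canonical equations, the Poisson bracket and the Hamilton--Jacobi equation. The last of these answers questions in the large. By the theory of Jacobi and Weierstrass, a compact arc of trajectory of a convex Lagrangian can be embedded in a smooth solution of the Hamilton--Jacobi equation exactly when it contains no pair of conjugate points. This solution then proves that the arc minimizes the action among neighbouring arcs. Beyond conjugate points every solution develops a caustic.

The theories of Carath\'eodory \cite{Cara}, Weyl \cite{Weyl}, Lepage \cite{Lepage} and Dedecker \cite{Dedecker} were created to extend this method to maps $u:\X\longrightarrow\Y$ between manifolds of dimensions $n$ and $k$. H\'elein and Kouneiher \cite{HK} derive all of them from one Legendre correspondence, which yields a Hamiltonian $\mathcal{H}$ on an open subset of $\mathcal{M}=\Lambda^nT^\star(\X\times\Y)$, and they develop the canonical equations and the brackets in that setting. The Hamilton--Jacobi equation becomes
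\begin{equation}\label{HJ}
\mathcal{H}(q,dS)=0,
\end{equation}
where $S$ is an $(n-1)$-form on $\X\times\Y$ (see \cite[\S 1.7]{Helein}). Its solutions are called \emph{geodesic fields}. The question which decides the scope of the method is then: which extremals can be embedded in a geodesic field?

For a small piece of an extremal the answer is classical \cite{Weyl,Boerner,VanHove}. In the large it is known when $n=1$ or $k=1$, where it is given by Jacobi's condition, the positivity of the second variation \cite{GH}. For $n,k\geq2$ the question goes back to Clebsch's attempt to reduce the second variation to a sum of squares \cite{Clebsch}. Terpstra \cite{Terpstra} found a pointwise algebraic obstruction, Kl\"otzler \cite{Klotzler} gave sufficient conditions, and further constructions are in \cite{Kastrup,Zelikin}. Convex duality in the manner of Young and Federer \cite{Young,Federer} relates minimality among generalized surfaces to the \emph{inequality} $\mathcal{H}\leq0$, but it provides only approximate or non-smooth calibrations. It is also known that generalized surfaces can have less action than maps \cite{KRZ}. To our knowledge no necessary and sufficient condition for the embedding has been given in any of these theories.

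In this paper we give such a condition, for an arbitrary first order Lagrangian on a compact domain with boundary. It involves gauge fields, even if the variational problem contains none. For instance an extremal $u$ of $\int\frac12|du|^2-V(u)$ is embedded in a Weyl field if and only if
$$\inf_\nabla\ \lambda_1\big(\nabla^\star\nabla-V''(u)\big)>0.$$
Here $\lambda_1$ is the first Dirichlet eigenvalue, and each of the $k$ components of the variation takes its values in an auxiliary Euclidean bundle with an arbitrary metric connection $\nabla$. In the Lepage--Dedecker theory one keeps only those variations on which the curvature of $\nabla$ vanishes as a bilinear form. This explains the two classical cases: for $n=1$ there is no curvature, and for $k=1$ a gauge field cannot lower the first eigenvalue.

The proof rests on a property of (\ref{HJ}) which has no counterpart in mechanics. If one component of $S$ oscillates rapidly, then another component obeys an ordinary Hamilton--Jacobi equation whose \emph{averaged} Hamiltonian we can prescribe, and so we can prevent caustics. We obtain in this way exact $\mathcal{C}^\infty$ solutions. For convex Lagrangians they approximate any smooth subsolution. For relativistic Lagrangians there is no obstruction at all.

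Several ingredients are borrowed. Solving for one component of $S$ by characteristics is the device of the local theory \cite{Weyl,VanHove}. The oscillations are modelled on those of Nash \cite{Nash} and on convex integration \cite{Gromov,DM}, which by itself gives $\mathcal{C}^1$ or Lipschitz solutions of such equations. The separation arguments follow \cite{Young,Federer}. Our passage from a positive matrix density to a connection is akin to Uhlmann's parallel transport \cite{Uhlmann}, and related matrix densities occur in \cite{Lavenant}.

In Section 2 we fix the notations and define geodesic fields. In Section 3 we construct solutions by oscillations, first near an extremal (Theorem \ref{local}) and then on arbitrary compact sets (Theorem \ref{global}). In Section 4 we prove the embedding theorem (Theorem \ref{main}), specialize it to the theories of Weyl and Carath\'eodory, and characterize the extremals of $\sigma$-models which lie in a field covering the whole target (Theorem \ref{whole}). In Section 5 we discuss scalar fields, the conformal string and Yang--Mills fields. These examples show that Jacobi's condition, the Lepage--Dedecker condition and the Weyl condition are all different.

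\section{The Hamilton--Jacobi equation}

\subsection{Notations}

Let $\X$ be a manifold of dimension $n\geq2$ with a volume form $\omega$, let $\Y$ be a manifold of dimension $k$, and write $q=(x,y)\in\X\times\Y$. We use coordinates in which $\omega=dx^1\wedge\dots\wedge dx^n$, set $\omega_\alpha=\partial_\alpha\inn\omega$, and sum over repeated indices. The Lagrangian is a function $L(q,v)$, where $v=(v^i_\alpha)\in T_y\Y\otimes T^\star_x\X$. A \emph{slope field} is a section $v=\V(q)$. All data and all solutions are $\mathcal{C}^\infty$.

We fix a compact connected domain $D\subset\X$ with smooth non-empty boundary, and a solution $u:\X\longrightarrow\Y$ of the Euler--Lagrange equations. We denote by $\Gamma$ its graph, by $\Gamma_D$ the part of $\Gamma$ over $D$, and we set $\mathcal{L}[u]=\int_DL(x,u,du)\,\omega$. ``Near'' a compact set means on some open neighbourhood of it. We shrink $\X$ around $D$ whenever this is convenient. In particular every $n$-form on $\X$ is exact.

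Let $E=u^\star T\Y$. We identify, fibre by fibre, a neighbourhood of $\Gamma$ with a neighbourhood of the zero section of $E$. Local trivializations of $E$ give \emph{normal coordinates}, in which $u=0$ and $(y,v)$ are linear coordinates on the fibres of the jet bundle $J^1E$. We write $O(3)$ for $O(|y|^3+|v|^3)$.

We choose auxiliary metrics, and a function $\varrho\geq0$ on $\X\times\Y$ which vanishes exactly on $\Gamma$ and equals $|y|^2$ near $\Gamma$. Thus $f=O(\varrho)$ means that $f$ and $df$ vanish on $\Gamma$. The Hessian $\Hess f$ along the fibres is then a section of $S^2E^\star$. We also fix a slope field $\V_0$ equal to $du$ on $\Gamma$ and set
$$I(q,v)=\varrho(q)+|v-\V_0(q)|^2 .$$
Other choices give functions comparable to $I$ over compact sets. The quadratic part $I_2$ of $I$ is a positive definite form on $J^1E$.

Finally $\chi:\R\longrightarrow[0,1]$ is a smooth function with $\chi(s)=0$ for $s\leq\frac12$ and $\chi(s)=1$ for $s\geq1$. For small $r>0$ the function $\zeta_r=\chi(\log\varrho/\log r)$ equals $1$ for $\varrho\leq r$ and $0$ for $\varrho\geq\sqrt r$. In normal coordinates
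\begin{equation}\label{log}
|\partial_x\zeta_r|+|y|\,|\partial_y\zeta_r|\leq C/|\log r| .
\end{equation}

\subsection{Geodesic fields}

As in \cite{HK}, an $n$-form $p$ at $q$ is paired with $v$ by $\langle p,v\rangle=p(z_1,\dots,z_n)$, where $z_\alpha=\partial/\partial x^\alpha+v^i_\alpha\,\partial/\partial y^i$. An $(n-1)$-form $S$ thus defines the null Lagrangian
$$N_S(q,v)=\langle dS,v\rangle .$$
We call $S$ a \emph{Weyl form} if $S=S^\alpha(x,y)\,\omega_\alpha$. We then identify it with the vector field $S^\alpha\partial_\alpha$ on $\X$, depending on the parameter $y$, and we have $N_S=\dv S+\partial_{y^i}S^\alpha\,v^i_\alpha$.

\begin{defi}
A geodesic field is a pair formed by an $(n-1)$-form $S$ and a slope field $\V$ such that the excess $\mathcal{E}=L-N_S$ satisfies
\begin{equation}\label{field}
\mathcal{E}(q,\V(q))=0,\qquad \mathcal{E}_v(q,\V(q))=0 .
\end{equation}
It is positive if $\mathcal{E}_{vv}(q,\V(q))$ is positive definite. It is a Weyl field if $S$ is a Weyl form, and a Carath\'eodory field if $dS$ is decomposable. We say that $u$ is embedded in the field if the field is defined near $\Gamma_D$ and $\V=du$ on $\Gamma$.
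\end{defi}

A geodesic field with no restriction on $S$ belongs to the Lepage--Dedecker theory. Conditions (\ref{field}) say that $(q,\V,0)\longleftrightarrow(q,dS)$ in the Legendre correspondence of \cite{HK}. They are therefore equivalent to (\ref{HJ}) wherever $\mathcal{H}$ is defined. As in the classical theory, the slope field is not required to be integrable.

If $\tilde u=u$ on $\partial D$ and the graph of $\tilde u$ lies in the domain of the field, Stokes' theorem gives Weierstrass' formula
$$\mathcal{L}[\tilde u]-\mathcal{L}[u]=\int_D\mathcal{E}(x,\tilde u,d\tilde u)\,\omega .$$
So a positive field proves that $u$ is minimizing among $\mathcal{C}^1$-close maps. For a Weyl field and a Lagrangian convex in $v$, no restriction on $d\tilde u$ is needed.

In normal coordinates let $S^0=s+L_{v^i_\alpha}(x,0,0)\,y^i\omega_\alpha$, where $s$ is a form on $\X$ with $ds=L(x,0,0)\,\omega$. Cutting off the second term, we regard $S^0$ as a Weyl form on $\X\times\Y$. The Euler--Lagrange equations say that
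\begin{equation}\label{taylor}
L=N_{S^0}+Q+O(3),
\end{equation}
where $Q$ is a quadratic form on $J^1E$, the Lagrangian of the second variation.

\subsection{The Weyl Hamiltonian}

Suppose that $L_{vv}$ is invertible along $u$. The relation $p=L_v(q,v)$ then defines $H(q,p)=p^\alpha_iv^i_\alpha-L$ near the image of $du$, and $H_p=v$. For a Weyl form the left hand side of (\ref{HJ}) is the \emph{defect}
$$e[S]=\dv S+H(q,\partial_yS).$$
This is the critical value of $v\longmapsto N_S-L$, so it can equally be computed in normal coordinates. For $X\in T_x\X$ and $\eta\in T^\star_y\Y$ we set
$$a_X(\eta)=H_{pp}(X\otimes\eta,X\otimes\eta).$$

We say that $S$ is \emph{adapted} to $u$ if $\partial_yS=L_v(x,u,du)$ and $e[S]=0$ on $\Gamma$. The form $S^0$ is adapted. An adapted solution of $e[S]=0$, with $\V=H_p(q,\partial_yS)$, is a Weyl field in which $u$ is embedded. Every adapted form satisfies $e[S]=O(\varrho)$, because on $\Gamma$
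$$\partial_{y^i}e[S]=\Big(\partial_\alpha+\frac{\partial u^j}{\partial x^\alpha}\partial_{y^j}\Big)\partial_{y^i}S^\alpha+H_{y^i}=\frac{d}{dx^\alpha}L_{v^i_\alpha}-L_{y^i}=0 .$$

\subsection{Clocks}

We call \emph{clock} a pair $(\varphi,T)$, formed by a function and a vector field near $D$, such that $T\varphi>0$ and $\dv T=0$.

\begin{lemm}\label{clock}
{\bf a)} If $T\varphi=1$ near $D$, a neighbourhood of $D$ embeds in some $\R\times\R^d$, with coordinates $(t,z)$, in such a way that $\varphi=t$ and $T=\partial_t$.\\
{\bf b)} Let $x_0\in D$ and let $X$ be a vector field with $X(x_0)\neq0$. There is a clock such that $X\varphi=0$ near $x_0$.
\end{lemm}
{\bf Proof} a) Embed a slightly larger compact domain in $\R\times\R^d$ with $\varphi$ as first coordinate. Extend $T$ to a field $\partial_t+Z$, where $Z$ is tangent to $\R^d$ and has compact support. The flow of this field straightens it.

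b) A compact connected manifold with non-empty boundary carries a function without critical points. Let $\varphi$ be such a function on a slightly larger domain. Near $x_0$ choose $\vartheta$ with $d\vartheta\neq0$, $X\vartheta=0$ and $\vartheta(x_0)=\varphi(x_0)$. Since $n\geq2$, we have $\vartheta=\varphi\circ g$ for an orientation preserving germ of diffeomorphism $g$ fixing $x_0$. Extend $g$ to a diffeomorphism supported in a small ball and replace $\varphi$ by $\varphi\circ g$.

Now take $T$ with $T\varphi=1$. By a) we can solve $T\gamma=-\dv T$, by extending the right hand side to $\R\times\R^d$ and integrating in $t$. Then $(\varphi,e^\gamma T)$ is a clock. \bbox

\begin{lemm}\label{barrier}
Let $\V$ be a slope field near a compact set $\K\subset D\times\Y$, equal to $du$ on $\Gamma$. There is a Weyl form $Y=O(\varrho)$ such that, near $\K$ and for all $v$,
$$N_Y\leq-\varrho+C\sqrt\varrho\;|v-\V| .$$
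\end{lemm}
{\bf Proof} For a clock $(\varphi,T)$ and $Y=e^{-M\varphi}\varrho\,T$ we have
$$e^{M\varphi}N_Y=-M(T\varphi)\varrho+T^\alpha(\partial_\alpha+\V^i_\alpha\partial_{y^i})\varrho+T^\alpha(v-\V)^i_\alpha\,\partial_{y^i}\varrho .$$
The middle term is the derivative of $\varrho$ along a field tangent to $\Gamma$, so it is $O(\varrho)$. Take $M$ large and multiply $Y$ by a large constant. \bbox

\section{Construction of solutions by oscillations}

Throughout this section $L_{vv}$ is invertible along $u$.

\subsection{An averaging lemma}

A bar denotes the mean value over $\tau\in\R/2\pi\mathbb{Z}$. We write $\|\cdot\|$ for the supremum of a function and of its derivatives of order at most two \emph{along the fibres}, that is in $y$, or in $(y,\eta)\in T^\star\Y$. No derivative in $x$ enters this norm.

\begin{lemm}\label{average}
Let $(\varphi,T)$ be a clock and $\K\subset D\times\Y$ a compact set. Let $h_0(q,\eta)$ be defined on a neighbourhood $\mathcal{U}$ of $\K\times\{0\}$ in $\X\times T^\star\Y$, with $h_0(q,0)=0$. There is a neighbourhood $\K'$ of $\K$, and for each $\varepsilon>0$ a number $\delta>0$, with the following property. If $h(q,\eta,\tau)$ satisfies $\|\bar h-h_0\|\leq\delta$ on $\mathcal{U}$, then for all large $\lambda$ the equation
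\begin{equation}\label{fast}
Tf+h(q,\partial_yf,\lambda\varphi)=0
\end{equation}
has a smooth solution on $\K'$ with $\|f\|\leq\varepsilon$. If moreover
\begin{equation}\label{rel}
h=0,\qquad\partial_yh=0,\qquad\partial_\eta h=du(T)\qquad\hbox{for }q\in\Gamma,\ \eta=0,
\end{equation}
then $f=O(\varrho)$.
\end{lemm}
{\bf Proof} {\em First step: reduction to Euclidean space.} Dividing by $T\varphi$ we may assume $T\varphi=1$; the condition $\dv T=0$ plays no role here. Embed $\Y$ in some $\R^{d'}$, with a tubular retraction $\pi$, and replace $h$ by $h(x,\pi y,\eta_{|T_{\pi y}\Y},\tau)$. A solution of the new equation restricts on $\Y$ to a solution of the old one. Next take $y-u(x)$ as the variable in place of $y$. This subtracts $\eta\cdot du(T)$ from $h$, and (\ref{rel}) now says that $h$, $\partial_yh$ and $\partial_\eta h$ vanish at $y=\eta=0$. Multiply $h$ by a fixed cut-off function equal to $1$ near $\K\times\{0\}$. Finally use Lemma \ref{clock} a), and extend $h$ from $\X$ to $\R\times\R^d$ by a retraction and another cut-off.

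Apply the same operations to $h_0$. They commute with the mean value, preserve the vanishing conditions, and multiply $\|\bar h-h_0\|$ by at most a constant. So it is enough to treat the equation
$$\partial_tf+h(t,z,y,\partial_yf,\lambda t)=0,$$
where $z$ is a parameter and $h$, $h_0$ are supported in a fixed compact set of values of $(t,z,y,\eta)$. A solution with $\|f\|$ small solves the original equation on a fixed neighbourhood of $\K$.

{\em Second step: characteristics.} Let $\Phi^\lambda_t$, $\bar\Phi_t$ and $\Phi^0_t$ be the Hamiltonian flows in $(y,\eta)$ of $h(\cdot,\lambda t)$, $\bar h$ and $h_0$, started at a time which precedes the supports. Since $h_0=0$ for $\eta=0$, the flow $\Phi^0_t$ preserves the zero section and acts on it by compactly supported diffeomorphisms. By Gronwall's lemma $\bar\Phi_t$ is $\mathcal{C}^1$-close to $\Phi^0_t$ if $\delta$ is small.

The averaging theorem \cite[Ch.~2]{SVM} says that the solutions of $\dot w=b(t,w,\lambda t)$, with $b$ smooth and periodic in its last argument, converge to those of $\dot w=\bar b(t,w)$ as $\lambda\to\infty$. The convergence is uniform on compact sets of times, data and parameters. We apply it to the Hamiltonian system together with its variational equation, and find that $\Phi^\lambda_t\to\bar\Phi_t$ in $\mathcal{C}^1$, uniformly in $(t,z)$.

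Hence for $\delta$ small and then $\lambda$ large, the image of the zero section by $\Phi^\lambda_t$ is, for all $(t,z)$, the graph of a $\mathcal{C}^1$-small $1$-form. The method of characteristics gives a global smooth solution $f$ with zero initial value, and $\partial_yf$ is this $1$-form. Since $f=0$ for large $|y|$, the norm $\|f\|$ is small.

Under (\ref{rel}) the point $y=\eta=0$ is fixed by the flow. So $\partial_yf=0$ at $y=0$, and the equation gives $f=0$ there. \bbox

We shall use this lemma as follows. Let $S$ be a Weyl form, $\sigma(q,\tau)$ a function with $\bar\sigma=0$, and $X$ a vector field on $\X$ with $X\varphi=0$ on the support of $\sigma$. Set
\begin{equation}\label{ansatz}
S'=S+\sigma(q,\lambda\varphi)\,X+f\,T .
\end{equation}
Because $X\varphi=0$, the divergence of the middle term contains no factor $\lambda$. So for a given function $b(q)$, the equation $e[S']=e[S]+b$ is exactly (\ref{fast}) with
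\begin{equation}\label{h}
h=\dv(\sigma X)+H(q,\partial_yS+X\otimes\partial_y\sigma+T\otimes\eta)-H(q,\partial_yS)-b .
\end{equation}
Here the divergence is taken at fixed $\tau$, and its mean value is zero.

If $S$ is adapted and $\sigma,b=O(\varrho)$, then (\ref{rel}) holds. Indeed $H_p=du$ on $\Gamma$, which gives the last condition. It also shows that $\partial_yh$ is the derivative of $\partial_y\sigma$ along the lift of $X$ to $\Gamma$, and this derivative vanishes. In that case $S'-S=O(\varrho)$, so $S'$ is again adapted.

\subsection{Solutions near an extremal}

On $\Gamma$ the form $a_X$ is a section of $S^2E$, the same for all adapted $S$. If $K$ is a section of $S^2E^\star$, so is the matrix product $Ka_XK$.

\begin{lemm}\label{quad}
Let $S$ be adapted and let $(\varphi,T)$ be a clock.\\
{\bf a)} If $X\varphi=0$ on the support of $K$, there is a Weyl form $S'=S+O(\varrho)$ near $\Gamma_D$ with
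$$\Hess e[S']=\Hess e[S]+\tfrac12Ka_XK .$$
{\bf b)} If $\Hess e[S]=0$, there is $f=O(\varrho)$ such that $e[S+fT]=0$ near $\Gamma_D$.
\end{lemm}
{\bf Proof} a) Take $\sigma=\frac12K(y,y)\cos\tau$ in normal coordinates, and
$$b=\overline{H(q,\partial_yS+X\otimes\partial_y\sigma)}-H(q,\partial_yS)=\tfrac14a_X(Ky)+O(|y|^3).$$
The function (\ref{h}) satisfies $\bar h(q,0)=0$. Apply Lemma \ref{average} with $\K=\Gamma_D$ and $h_0=\bar h$.

b) Take $\sigma=0$ and $b=-(1-\chi(\varrho/r))\,e[S]$. Since $e[S]=O(|y|^3)$, we have $\|b\|=O(\sqrt r)$. For small $r$ Lemma \ref{average} applies, with $h_0=H(q,\partial_yS+T\otimes\eta)-H(q,\partial_yS)$. \bbox

\begin{theo}\label{local}
Let $S$ be a Weyl form adapted to $u$. Assume one of the following:
\begin{itemize}
\item[{\bf a)}] on $\Gamma_D$, $H_{pp}$ is positive definite and $\Hess e[S]$ is negative definite;
\item[{\bf b)}] at each point of $\Gamma_D$ the function $(X,\eta)\longmapsto a_X(\eta)$ takes both signs.
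\end{itemize}
Then there is a Weyl form $S'=S+O(\varrho)$ with $e[S']=0$ near $\Gamma_D$. In particular, in case b) the extremal is always embedded in a Weyl field.
\end{theo}
{\bf Proof} Put $P=-2\Hess e[S]$. We claim that near each $x_0\in D$ we can write $P$ as a finite sum of terms $Ka_XK$, with $K$ and $X$ smooth and $X(x_0)\neq0$. Granting this, choose a clock for each term by Lemma \ref{clock}, and multiply the $K$'s by the members of a fine enough partition $\sum\chi_l^2=1$. Finitely many applications of Lemma \ref{quad} a) cancel the Hessian of the defect, and Lemma \ref{quad} b) concludes the proof.

In case a) one term is enough. For any non-vanishing $X$ the matrix $a=a_X$ is positive definite, and we take $K=a^{-1/2}(a^{1/2}Pa^{1/2})^{1/2}a^{-1/2}$.

In case b) we first show that at $x_0$ the convex cone generated by the $Ka_XK$ is all of $S^2E^\star$. Let $\mu$ be a quadratic form on $E^\star$ whose pairing with this cone is nonnegative. We must prove $\mu=0$. The choice $K=\eta\otimes\eta$ gives
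$$a_X(\eta)\,\mu(\eta)\geq0\qquad\hbox{for all }X,\eta .$$
Suppose that every $a_X$ is semidefinite. Then there are $X_\pm$ with $\pm a_{X_\pm}>0$ on a dense open set, and so $\mu=0$.

Otherwise some $a=a_X$ takes both signs. Each null vector of $a$ is a limit of positive and of negative vectors, so $\mu$ vanishes on the null cone of $a$. Hence $\mu=ta$, and $t\geq0$. Choose $a$-orthogonal $\eta,\eta'$ with $a(\eta)=1$ and $a(\eta')=-1$, and let $K=\eta\otimes\eta'+\eta'\otimes\eta$. Then $KaK=\eta'\otimes\eta'-\eta\otimes\eta$, whose pairing with $\mu$ is $-2t$. Thus $\mu=0$ again.

It follows that finitely many nonzero terms $P_l=K_la_{X_l}K_l$ generate $S^2E^\star_{x_0}$ as a convex cone. Expanding $P-\sum P_l$, we obtain $P=\sum c_lP_l$ at $x_0$ with all $c_l>0$. Extend $K_l$ and $X_l$ smoothly. Since the $P_l$ span, the identity persists near $x_0$ with smooth positive $c_l$, and we replace $K_l$ by $\sqrt{c_l}\,K_l$. \bbox

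\subsection{Global solutions}

We now assume that $v\longmapsto L_v(q,v)$ is a diffeomorphism for every $q$, so that $H$ is defined for all $p$. We say that $H$ has a \emph{convex direction} at $q_0$ if there are a vector field $X$ on $\X$ and a function $\psi$ on $\Y$ such that $a_X(d\psi)>0$ for all $q$ near $q_0$ and all $p$. A \emph{concave direction} is defined by the opposite sign.

\begin{lemm}\label{twist}
Let $\K\subset D\times\Y$ be compact, and suppose that $H$ has a convex direction at each point of $\K$. Let $S$ be an adapted form and $\beta$ a function vanishing in a neighbourhood of $\Gamma$, both defined near $\K$. Then there are adapted forms $S'$, arbitrarily close to $S$ uniformly on $\K$, such that $e[S']=e[S]+\beta^2$ near $\K$. With concave directions the same holds with $-\beta^2$.
\end{lemm}
{\bf Proof} We use a partition $\sum\chi_l^2=1$ and add the terms $(\chi_l\beta)^2$ one after the other. By Lemma \ref{clock} we may thus assume that $\beta$ is supported in an open set where $a_X(d\psi)>0$ and $X\varphi=0$, for some clock $(\varphi,T)$. On that set the function
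$$g(q,s)=\overline{H(q,\partial_yS-s\sin\tau\;X\otimes d\psi)}-H(q,\partial_yS)$$
is even in $s$, vanishes at $s=0$, and satisfies $g_{ss}>0$. So $s\longmapsto\operatorname{sign}(s)\sqrt{g(q,s)}$ is a diffeomorphism of $\R$ depending smoothly on $q$. Hence there is a smooth function $A(q)$, with the same support as $\beta$, such that $g(q,A)=\beta^2$.

In (\ref{ansatz}) and (\ref{h}) take $b=\beta^2$ and
$$\sigma=\nu^{-1}A(q)\cos(\nu\psi(y)+\tau).$$
The phase $\nu\psi$ disappears from the mean value by a translation of $\tau$. Thus $\bar h$ is the mean value of
$$H\Big(q,\ \partial_yS+T\otimes\eta+X\otimes\big(-A\sin\tau\,d\psi+\nu^{-1}\cos\tau\,\partial_yA\big)\Big)-H(q,\partial_yS)-\beta^2 .$$
As $\nu\to\infty$, $\bar h$ converges with all its derivatives on compact sets to a function $h_0$, and $h_0(q,0)=g(q,A)-\beta^2=0$. We apply Lemma \ref{average}, choosing first $\nu$ and then $\lambda$ large. Both $\sigma$ and $f$ are uniformly small. The concave case is identical, with $-g$ in place of $g$. \bbox

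\begin{theo}\label{global}
Assume that the Legendre map is a diffeomorphism. Let $\K\subset D\times\Y$ be a compact set containing $\Gamma_D$, and let $S$ be a Weyl form near $\K$ adapted to $u$. Assume one of the following:
\begin{itemize}
\item[{\bf a)}] $H_{pp}$ is everywhere positive definite and $e[S]\leq0$;
\item[{\bf b)}] $H$ has a convex and a concave direction at each point of $\K$.
\end{itemize}
Then $S$ is the uniform limit on $\K$ of smooth solutions of the Hamilton--Jacobi equation, defined near $\K$ and adapted to $u$. The same holds, without the word ``adapted'', if no extremal is prescribed.
\end{theo}
{\bf Proof} {\em Case b).} Theorem \ref{local} gives a solution $S^1=S+O(\varrho)$ near $\Gamma_D$. For small $r$ the form $S^2=S+\zeta_r(S^1-S)$ is adapted and uniformly close to $S$, and its defect $e$ vanishes for $\varrho\leq r$. For a large constant $M$ we have $e=\beta_1^2-\beta_2^2$ near $\K$, with
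$$\beta_1=M\chi(\varrho/r),\qquad\beta_2=\sqrt{M^2-e}\;\chi(\varrho/r).$$
Two applications of Lemma \ref{twist} remove this defect.

{\em Case a), first step.} Let $Y$ be given by Lemma \ref{barrier} for $\V=H_p(q,\partial_yS)$, and put $S^1=S+\varepsilon Y$. For small $\varepsilon>0$,
$$e[S^1]=e[S]+\varepsilon N_Y(q,\V)+O(\varepsilon^2\varrho)\leq-\tfrac12\varepsilon\varrho .$$
So Theorem \ref{local} gives a solution $S^2=S^1+O(\varrho)$ near $\Gamma_D$.

{\em Second step.} We make room for gluing $S^2$ to $S^1$. The function $b=-\delta\varrho\,\chi(\varrho/r)^2$ satisfies $\|b\|\leq C\delta$ with $C$ independent of $r$. Apply Lemma \ref{average} to (\ref{h}), with $S^2$ in place of $S$, with $\sigma=0$, and with $h_0=h+b$. For a fixed small $\delta>0$ and every $r$ we obtain an adapted form $S^3$ with $e[S^3]=b$. Its domain, a neighbourhood of $\Gamma_D$, is independent of $r$. So is the constant in
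$$|S^3-S^1|\leq C|y|^2,\qquad|\partial_y(S^3-S^1)|\leq C|y| .$$

{\em Third step.} Put $S^4=S^1+\zeta_r(S^3-S^1)$. In normal coordinates, (\ref{log}) gives
\begin{align*}
\dv S^4&=(1-\zeta_r)\dv S^1+\zeta_r\dv S^3+O(|y|^2/|\log r|),\\
\partial_yS^4&=(1-\zeta_r)\,\partial_yS^1+\zeta_r\,\partial_yS^3+O(|y|/|\log r|).
\end{align*}
In these coordinates $H_p$ vanishes along the extremal, so it is $O(|y|)$ at the above arguments. By the convexity of $H$, for $r\leq\varrho\leq\sqrt r$,
$$e[S^4]\leq(1-\zeta_r)\,e[S^1]+\zeta_r\,e[S^3]+\frac{C\varrho}{|\log r|}\leq\Big(\frac{C}{|\log r|}-\min\big(\tfrac\varepsilon2,\delta\big)\Big)\varrho .$$
Hence for small $r$ the defect of $S^4$ is negative for $\varrho\geq r$, while it equals $-\delta\varrho\,\chi(\varrho/r)^2$ for $\varrho\leq r$. It is therefore of the form $-\beta^2$, with $\beta$ smooth and zero near $\Gamma$. Lemma \ref{twist} removes it. Since $|S^4-S^1|\leq C\sqrt r$, the resulting solution is as close to $S$ as we wish.

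If no extremal is prescribed, we take $\Gamma=\emptyset$ and $\varrho=1$, and omit everything which concerns a neighbourhood of $\Gamma$. \bbox

\begin{rema}
The inequality in a) cannot be dropped. If $H$ is convex, a solution satisfies $N_S(q,\V)\leq L(q,\V)$ for every slope field $\V$. This condition is linear in $S$, so it passes to uniform limits in the sense of distributions.
\end{rema}

\section{The Jacobi condition with gauge fields}

We now drop all hypotheses on $L$.

\subsection{Charged variations}

\begin{defi}
A gauge field is a Euclidean vector bundle $F$ over the interior of $D$, with a metric connection $\nabla$. Its curvature is $R_{\alpha\beta}=[\nabla_\alpha,\nabla_\beta]$. A charged variation is a compactly supported section $\xi$ of $E\otimes F$. In normal coordinates it is given by $k$ sections $\xi^i$ of $F$. It is isotropic if
$$\xi^i\cdot R_{\alpha\beta}\,\xi^j=0\qquad\hbox{for all }i,j,\alpha,\beta .$$
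\end{defi}

A quadratic form $P$ on $J^1E$ is coupled to the gauge field in the minimal way. We denote by $P^\nabla(\xi)$ the function obtained from $P$ by the substitutions
$$y^iy^j\longmapsto\xi^i\cdot\xi^j,\qquad y^iv^j_\alpha\longmapsto\xi^i\cdot\nabla_\alpha\xi^j,\qquad v^i_\alpha v^j_\beta\longmapsto\nabla_\alpha\xi^i\cdot\nabla_\beta\xi^j .$$
This does not depend on the coordinates, since $(\xi^i,\nabla_\alpha\xi^i)$ transform like $(y^i,v^i_\alpha)$. If $P\geq0$ then $P^\nabla\geq0$. Ordinary variations correspond to the trivial line bundle.

Let $\NN$ be the space of the quadratic forms $N_S$, where $S$ is an $(n-1)$-form on $E$ which is homogeneous of degree two under the dilations of the fibres. Let $\NN_W$ be the subspace coming from Weyl forms. For any form $S$ near $\Gamma$, the quadratic part of the Taylor expansion of $N_S$ belongs to $\NN$, and to $\NN_W$ if $S$ is a Weyl form.

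Locally a homogeneous form of degree two reads
$$S=W^\alpha_{ij}y^iy^j\omega_\alpha+y^idy^j\wedge\beta_{ij}+dy^i\wedge dy^j\wedge\gamma_{ij},$$
where $W$ is symmetric in $i,j$ and $\beta_{ij}$, $\gamma_{ij}$ are forms on $\X$. Subtracting $d(y^idy^j\wedge\gamma_{ij})$ removes the last term. Subtracting then $d(\frac12y^iy^j\beta_{ij})$ makes $\beta$ skew in $i,j$. By a partition of unity, $\NN$ is therefore spanned by the forms
$$N_W=\partial_\alpha W^\alpha_{ij}\,y^iy^j+2W^\alpha_{ij}\,y^iv^j_\alpha,\qquad N_B=\partial_\alpha B^{\alpha\beta}_{ij}\,y^iv^j_\beta+B^{\alpha\beta}_{ij}\,v^i_\alpha v^j_\beta .$$
Here $W$ and $B$ are supported in a chart, and $B$ is skew in both pairs of indices. The $N_W$ span $\NN_W$. Since $\nabla$ is metric,
\begin{equation}\label{null}
\begin{aligned}
N_W^\nabla(\xi)&=\partial_\alpha\big(W^\alpha_{ij}\,\xi^i\cdot\xi^j\big),\\
N_B^\nabla(\xi)&=\partial_\alpha\big(B^{\alpha\beta}_{ij}\,\xi^i\cdot\nabla_\beta\xi^j\big)-\tfrac12B^{\alpha\beta}_{ij}\,\xi^i\cdot R_{\alpha\beta}\,\xi^j .
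\end{aligned}
\end{equation}
So $\int_DN^\nabla(\xi)\,\omega=0$ for all charged variations if $N\in\NN_W$, and for the isotropic ones if $N\in\NN$.

\subsection{A smoothing operator}\label{smoothing}

Choose compactly supported vector fields $Z_1,\dots,Z_s$ on $\X$ which span the tangent spaces near $D$, with $Z_1$ pointing into $D$ along $\partial D$. Lift them to $E$ by a linear connection. For $c\in\R^s$ let $g_c$ be the time one flow of $\sum c_lZ_l$, and let $\Psi_c$ be its lift. We pull back Lagrangians by $\Psi_c$, regarding them as $n$-forms $P\omega$. This preserves positivity, and $\Psi_c^\star N_S=N_{\Psi_c^\star S}$.

Let $\mathcal{R}$ be the average of the $\Psi_c^\star$ against a smooth probability density supported very close to $(\delta,0,\dots,0)$, where $\delta>0$ is small. It has the following properties.
\begin{itemize}
\item It preserves positivity, $\NN$ and $\NN_W$, and $\mathcal{R}P\to P$ as $\delta\to0$.
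\item Near $D$, $\mathcal{R}P$ depends only on the values of $P$ over a compact subset of the interior of $D$. Indeed the $g_c$ push a neighbourhood of $D$ into that interior.
\item On quadratic forms, and on functions of $x$, it is an integral operator with a smooth kernel. Indeed $c\longmapsto g_c(x)$ is a submersion for small $c$.
\end{itemize}

\subsection{The embedding theorem}

\begin{theo}\label{main}
Let $L$ be any Lagrangian and $u$ an extremal. The following assertions are equivalent.
\begin{itemize}
\item[{\rm (i)}] $u$ is embedded in a positive geodesic field.
\item[{\rm (ii)}] There is $N\in\NN$ such that $Q-N$ is positive definite at every point of $D$.
\item[{\rm (iii)}] There is $c>0$ such that, for all gauge fields and all isotropic charged variations,
\begin{equation}\label{jacobi}
\int_DQ^\nabla(\xi)\,\omega\ \geq\ c\int_DI_2^\nabla(\xi)\,\omega .
\end{equation}
\end{itemize}
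They remain equivalent if one asks in {\rm (i)} for a positive Weyl field, in {\rm (ii)} for $N\in\NN_W$, and in {\rm (iii)} that (\ref{jacobi}) hold for all charged variations.
\end{theo}
{\bf Proof} We treat the two versions together. In the Weyl version read $\NN_W$ for $\NN$.

(i) $\Rightarrow$ (ii). Near the jets of $u$ we have $L-N_S\geq c|v-\V|^2$. With $Y$ as in Lemma \ref{barrier} and $\varepsilon$ small, it follows that $L-N_{S+\varepsilon Y}\geq c'I$ there, with $c'>0$. Both sides vanish on the jets of $u$. We take their quadratic parts.

(ii) $\Rightarrow$ (i). Write $N=N_{S^1}$ and put $\tilde L=L-N_{S^0+S^1}$. By (\ref{taylor}), $\tilde L=Q-N+O(3)$. So the Weyl Hamiltonian of $\tilde L$ is defined near $y=p=0$, and its Hessian in $p$ is positive definite. For $\tilde L$ the zero form is adapted to $u$. Its defect is minus the local minimum of $\tilde L(q,\cdot)$, and so it has a negative definite Hessian. Theorem \ref{local} a) gives a positive Weyl field $(S,\V)$ for $\tilde L$. Then $(S^0+S^1+S,\V)$ is a geodesic field for $L$ with the same excess.

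(ii) $\Rightarrow$ (iii). We have $Q-N\geq cI_2$ for some $c>0$. Couple this inequality to $\nabla$, integrate, and use (\ref{null}).

(iii) $\Rightarrow$ (ii). Suppose that (ii) fails and fix $c>0$. We construct a charged variation which violates (\ref{jacobi}).

{\em First step: a positive density.} In the Banach space of continuous quadratic forms on $J^1E_{|D}$, the affine space $Q+\NN$ misses the open cone of positive definite forms. By the Hahn--Banach theorem there is a nonzero continuous functional $G_0$, nonnegative on that cone and zero on $\NN$, with $G_0(Q)\leq0$. Necessarily $G_0(I_2)>0$.

Let $\rho$ be a defining function of $D$, positive in the interior. Let $\theta_l$ be finitely many sections of $E$ whose $1$-jets span $J^1E$ over $D$. Set
$$G(P)=G_0(\mathcal{R}P)+\varepsilon\sum_l\int_DP\big(j^1(\rho\theta_l)\big)\,\omega .$$
This functional vanishes on $\NN$, the second term by Stokes' theorem. For $\delta$ and $\varepsilon$ small we have $G(Q)<c\,G(I_2)$. By Subsection \ref{smoothing},
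$$G(P)=\int_D\langle P,\gamma\rangle\,\omega,$$
where $\gamma$ is a smooth section of $S^2(J^1E)$ over $D$. It is positive definite in the interior, because the jets of the $\rho\theta_l$ span there. Near $\partial D$ only the second term contributes.

{\em Second step: the gauge field.} Over the interior of $D$, $\gamma$ is a Euclidean metric on $F=(J^1E)^\star$. The linear functions $y^i$ and $v^i_\alpha$ are local sections of $F$. The $y^i$ span the subbundle $E^\star$, and $\xi^i=y^i$ defines a global section $\xi$ of $E\otimes F$. After an integration by parts, the relations $G(N_W)=0$ read
\begin{equation}\label{cont}
\partial_\alpha(y^i\cdot y^j)=v^i_\alpha\cdot y^j+y^i\cdot v^j_\alpha .
\end{equation}
Let $\nabla^0$ be any metric connection on $F$. The formula $A_\alpha y^i=v^i_\alpha-\nabla^0_\alpha y^i$ defines a $1$-form with values in $\operatorname{Hom}(E^\star,F)$, since its two terms change in the same way under a change of trivialization. By (\ref{cont}), $A_\alpha y^i\cdot y^j$ is skew in $i,j$. So $A_\alpha$ extends uniquely to a skew endomorphism of $F$ which maps $(E^\star)^\perp$ into $E^\star$.

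The connection $\nabla=\nabla^0+A$ is metric and satisfies $\nabla_\alpha\xi^i=v^i_\alpha$. Consequently
$$P^\nabla(\xi)=\langle P,\gamma\rangle\qquad\hbox{for every }P .$$
In the Lepage--Dedecker version we also have $G(N_B)=0$ for every $B$ supported in the interior. By (\ref{null}) this says that $\xi^i\cdot R_{\alpha\beta}\,\xi^j=0$.

{\em Third step: compact support.} Near $\partial D$ we have $|\xi|=O(\rho)$, and $I_2^\nabla(\xi)$ is bounded. Hence the charged variations $\xi_r=\chi(\rho/r)\,\xi$ satisfy $\int_DP^\nabla(\xi_r)\,\omega\to G(P)$ as $r\to0$. Multiplication by a function preserves isotropy. For small $r$, $\xi_r$ violates (\ref{jacobi}). \bbox

\subsection{Some particular cases}

For a convex Lagrangian the criterion concerns the first eigenvalues of a family of elliptic operators. Let $\lambda_1(\nabla)$ be the infimum of $\int_DQ^\nabla(\xi)\,\omega$ over the charged variations with $\int_D|\xi|^2\omega=1$.

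\begin{coro}\label{eigen}
Suppose that $L_{vv}$ is positive definite along $u$. Then $u$ is embedded in a Weyl field if and only if $\inf\lambda_1(\nabla)>0$. The infimum may be taken over all gauge fields, or only over the metric connections on the rank $k$ bundle $E^\star$.
\end{coro}
{\bf Proof} A Weyl field containing $u$ is automatically positive near $\Gamma_D$. Since $Q+C|y|^2$ is positive definite for large $C$, the bound (\ref{jacobi}) is equivalent, up to the constant, to a lower bound by $\int|\xi|^2\omega$.

The variations built in the last proof have their components in $E^\star\subset F$. If we replace $\nabla$ by its orthogonal projection on $E^\star$, we lower $Q^\nabla(\xi)$ by the value of $\frac12L_{vv}$ on the normal part of $\nabla\xi$. So it is enough to test connections on $E^\star$. All Euclidean metrics on this bundle are isomorphic. \bbox

For $\Y=\R$ the only such connection is the trivial one, and we recover Jacobi's condition.

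We turn to Carath\'eodory's theory and assume, as is usual there, that $L>0$ along $u$. At a point of $\Gamma$ exactly one decomposable $n$-form satisfies (\ref{field}) for the slope $du$. In normal coordinates it is
$$L\bigwedge_\alpha\big(dx^\alpha+L^{-1}L_{v^i_\alpha}\,dy^i\big).$$
Its kernel is a $k$-plane transverse to $\Gamma$. Choose a diffeomorphism near $\Gamma_D$ which fixes $\Gamma$ and makes these planes vertical, and take $L(x,u,du)\,\omega$ as the new volume form. For graphs $\mathcal{C}^1$-close to $\Gamma$ the action is then given by a Lagrangian $L'$ with $L'=1$ and $L'_v=0$ along $u$. Such changes of variables preserve positive geodesic fields, because they multiply the excess, viewed as a function of the tangent $n$-plane, by a positive factor.

\begin{coro}
The extremal $u$ is embedded in a positive Carath\'eodory field if and only if the second variation of $L'$ satisfies (\ref{jacobi}), for some $c>0$ and all charged variations.
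\end{coro}
{\bf Proof} We work with $L'$ and write $\omega$ for the new volume form. Let $S$ define a positive Carath\'eodory field. Since $dS$ is closed and decomposable, its kernel is integrable, and $dS=\Phi^\star\omega$, where $\Phi$ is the projection on $\Gamma\simeq\X$ along the leaves. The leaves are tangent to the fibres along $\Gamma$. So $\Phi^\alpha=x^\alpha+W^\alpha_{ij}y^iy^j+O(|y|^3)$ for a tensor $W$, and
\begin{equation}\label{cara}
\langle\Phi^\star\omega,v\rangle=1+N_W+O(3).
\end{equation}
The proof of (i) $\Rightarrow$ (ii) thus yields $N\in\NN_W$, and the Weyl version of (iii) follows.

Conversely that condition gives a positive Weyl field for $L'$, with $N_S=1+N_W+O(3)$ for some $W$. Choose a projection $\Phi$ with this $W$. By (\ref{cara}) the critical value in $v$ of $L'-\langle\Phi^\star\omega,v\rangle$ is $O(|y|^3)$. Change variables once more so that $\Phi$ becomes the projection on $\X$. A primitive of $\omega$ is now an adapted Weyl form whose defect has zero Hessian. Lemma \ref{quad} b) corrects it to a positive field with $dS=\omega+df\wedge(T\inn\omega)$. This form equals $(d\varphi/T\varphi+df)\wedge(T\inn\omega)$, so it is decomposable. \bbox

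\subsection{Fields which cover the whole target}

To prove that $u$ is an absolute minimizer one needs a field on all of $D\times\Y$. Following Young \cite{Young}, we call \emph{generalized competitor} a positive measure $m$ on the space of $(q,v)$ over $D$ such that $\int(1+|v|^2)\,dm<\infty$ and
$$\int N_S\,dm=\int_{\Gamma_D}dS\qquad\hbox{for every Weyl form }S .$$
Every map equal to $u$ on $\partial D$ defines such a measure.

\begin{theo}\label{whole}
Suppose that $\Y$ is compact and that $L$ is a polynomial of degree two in $v$, with $L_{vv}$ positive definite. Then $u$ is embedded in a smooth Weyl field defined near the whole of $D\times\Y$ if and only if there is $c>0$ such that
\begin{equation}\label{margin}
\int L\,dm\ \geq\ \mathcal{L}[u]+c\int I\,dm
\end{equation}
for every generalized competitor $m$.
\end{theo}
{\bf Proof} Given the field, Lemma \ref{barrier} yields $L-N_{S+\varepsilon Y}\geq cI$ for all $v$, with equality on the jets of $u$. We integrate against $m$ to get (\ref{margin}).

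For the converse it is enough, by Theorem \ref{global} a), to find an adapted Weyl form with $N_S\leq L$ near $D\times\Y$. We may subtract from $L$ the null Lagrangian of any Weyl form. So we assume $L=Q+O(3)$, and in particular $\mathcal{L}[u]=0$.

{\em First step.} Let $\xi$ be a charged variation. Equip the unit sphere bundle of $F$ with the product of $\omega$ and the uniform probability on the spheres. For small $\varepsilon$ let $m_\varepsilon$ be the image of this measure by
$$(x,f)\longmapsto(x,\ \varepsilon\,\xi\cdot f,\ \varepsilon\,\nabla\xi\cdot f).$$
The spherical mean of $N_S$ is the divergence of the spherical mean of $S(x,\varepsilon\,\xi\cdot f)$, as one sees in an orthonormal frame which is parallel at the point considered. So $m_\varepsilon$ is a generalized competitor. Letting $\varepsilon\to0$ in (\ref{margin}) gives (\ref{jacobi}) for all charged variations.

By Theorem \ref{main} we may therefore assume that $Q$ is positive definite. Put $P=L-cI$. After decreasing $c$, both $P_{vv}$ and the quadratic part of $P$ are positive definite.

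{\em Second step.} We claim that for each $\varepsilon>0$ there is a Weyl form with $N_S\leq P$ over $D$ and $\int_{\Gamma_D}dS=-\varepsilon$. Consider the functions $(P-N_S)/(1+|v|^2)$, where $S$ satisfies the last equality. They are continuous on the radial compactification of the $v$-fibres, and they form an affine space.

If none of them is positive, the Hahn--Banach theorem gives a nonzero positive measure on the compactification which is $\leq0$ on all of them. Let $m$ be its finite part divided by $1+|v|^2$. The part at infinity does not see $N_S$, and it is positive on $P$ unless it is zero. Hence $m\neq0$, and for some constant $t$ and all Weyl forms $S$,
$$\int N_S\,dm=t\int_{\Gamma_D}dS,\qquad\int P\,dm\leq-t\varepsilon .$$
The choice $dS=\omega$ shows that $t>0$. Then $m/t$ contradicts (\ref{margin}), and the claim is proved.

On $\Gamma_D$ we have $P=0$, so there $dS=-\kappa\,\omega$ with $\kappa\geq0$ and $\int_D\kappa\,\omega=\varepsilon$.

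{\em Third step.} Define $\mathcal{R}$ as in Subsection \ref{smoothing}, using now lifts of the $Z_l$ to $\X\times\Y$ which are tangent to $\Gamma$. The function $\mathcal{R}P-P$ has degree two in $v$ and vanishes with its differential on the jets of $u$. Its coefficients tend to zero in $\mathcal{C}^2$ as $\delta\to0$. So we can fix $\delta$, independently of $\varepsilon$, in such a way that over a neighbourhood of $D$
$$N_{\mathcal{R}S}\leq\mathcal{R}P\leq P':=L-\tfrac34cI,\qquad0\leq\mathcal{R}\kappa\leq C\varepsilon .$$

Let $\Pi(x,y)=(x,(1-\zeta_r)y)$ in normal coordinates, extended by the identity. This map collapses $\{\varrho\leq r\}$ on $\Gamma$. By (\ref{log}) it sends the jet $(y,v)$ to $(1-\zeta_r)(y,v)+O\big((|y|+|v|)/|\log r|\big)$. For $\varrho\leq\sqrt r$ the function $P'$ differs from its positive definite quadratic part by $o(1)I$ as $r\to0$, uniformly in $v$. We can thus fix $r$, independently of $\varepsilon$, such that
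$$\Pi^\star P'\leq L-\tfrac12cI,\qquad\hbox{and}\quad L\geq0\ \hbox{ for }\varrho\leq r .$$
Let $s'$ be a form on $\X$ with $ds'=(\mathcal{R}\kappa)\,\omega$, and put $S'=\Pi^\star\mathcal{R}S+s'$. For $\varrho\leq r$ we have $dS'=0$, so $S'$ is adapted and $N_{S'}\leq L$ there. For $\varrho\geq r$ we have $N_{S'}\leq L-\frac12cr+C\varepsilon$. It remains to take $\varepsilon$ small. \bbox

\section{Examples}

We go through the three families of examples considered in \cite{HK}.

\subsection{Scalar fields}

Let $\Y=\R^k$ and $L=\frac12g^{\alpha\beta}v^i_\alpha v^i_\beta-V(x,y)$. Then $a_X(\eta)=g(X,X)\,|\eta|^2$.

If $g$ is Lorentzian, timelike and spacelike vectors give directions of both signs, and Theorem \ref{global} b) applies. Whatever the potential and the size of $D$, every solution of the field equations is embedded in a smooth Weyl field, defined on any prescribed compact subset of $D\times\R^k$. Moreover the smooth solutions of (\ref{HJ}) are uniformly dense among all Weyl forms on that subset. So conjugate points do not obstruct the embedding, although they do for the same potential when $n=1$.

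If $g$ is Riemannian, Corollary \ref{eigen} gives the criterion quoted in the Introduction. We now show that it does not reduce to Jacobi's condition, even if all Lepage--Dedecker fields are allowed. The two-valued mechanism is the one used for relaxation gaps in \cite{KRZ}.

\begin{prop}
Let $D\subset\R^n$ and $n,k\geq2$. There is a Lagrangian $L=\frac12|v|^2+\frac12C_x(y)$, with $C_x$ a quadratic form depending smoothly on $x$, with the following properties. The action is coercive on $H^1_0(D,\R^k)$, so $u=0$ is its unique minimizer. Yet no form $S$ near $\Gamma_D$ has an excess which vanishes on the jets of $u$ and is nonnegative near them.
\end{prop}
{\bf Proof} It is enough to treat $k=2$. We write $w=y^1+iy^2$ and consider, for functions on the circle, the form
$$\int|w_\theta|^2-\operatorname{Re}(e^{-i\theta}w^2)\,d\theta .$$
It couples the Fourier modes $\frac12+s$ and $\frac12-s$, where $s\in\frac12+\mathbb{Z}$. On this pair its least eigenvalue is $\frac14+s^2-\sqrt{1+s^2}\geq\frac12(1-\sqrt5)>-\frac23$. On the two-valued function $e^{i\theta/2}$ its Rayleigh quotient is $-\frac34$.

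Take polar coordinates $(r,\theta)$ in the $(x^1,x^2)$-plane, centred at an interior point of $D$. Let $\mathcal{T}$ be a closed, smooth, rotation invariant solid torus (an annulus if $n=2$) in the interior of $D$, on which $r>0$. The first Dirichlet eigenvalue $\mu(t)$ of $-\Delta+t/r^2$ on $\mathcal{T}$ is strictly increasing in $t$, and its eigenfunction is rotation invariant. Choose $c_0$ with
$$\mu(-\tfrac34)+c_0<0<\mu(-\tfrac23)+c_0,$$
and set $C_x(w)=c_0|w|^2-r^{-2}\operatorname{Re}(e^{-i\theta}w^2)$ on $\mathcal{T}$. The action is then coercive on $H^1_0(\mathcal{T})$.

Extend $C$ smoothly, and add $M\beta(x)|w|^2$, where $\beta\geq0$ vanishes exactly on $\mathcal{T}$. By Rellich's theorem the first eigenvalue on $D$ tends to the first eigenvalue on $\mathcal{T}$ as $M\to\infty$. So the action is coercive on $H^1_0(D)$ for large $M$.

Let $F$ be the trivial bundle of rank two, with a metric connection for which $f=(\cos\frac\theta2,\sin\frac\theta2)$ is locally parallel on $\mathcal{T}$. For a real, rotation invariant function $\phi$ supported inside $\mathcal{T}$, the section $\xi=\phi\,e^{i\theta/2}\otimes f$ is single valued. It is isotropic, since the connection is flat on $\mathcal{T}$. We have
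$$2\int_DQ^\nabla(\xi)\,\omega=\int_{\mathcal{T}}\Big(|d\phi|^2+\big(c_0-\tfrac34r^{-2}\big)\phi^2\Big)\omega,$$
which is negative for a suitable $\phi$. A form $S$ as in the statement would give $Q-N\geq0$ for some $N\in\NN$, and this contradicts (\ref{null}). \bbox

\subsection{The conformal string}

Let $n=2$ and $L=\frac12h_{ij}(y)g^{\alpha\beta}v^i_\alpha v^j_\beta$. If one of the metrics $g$, $h$ is indefinite, Theorem \ref{global} b) applies as before. In the Riemannian case the Weyl and Lepage--Dedecker theories have different ranges, and the difference can be computed.

\begin{prop}
Let $D$ be a domain with non-empty boundary in the unit sphere $S^2$, and let $u:D\longrightarrow S^2$ be the inclusion. Then $u$ is always embedded in a positive geodesic field. It is embedded in a Weyl field if and only if the first Dirichlet eigenvalue of the Laplacian on $D$ is greater than $1$.
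\end{prop}
{\bf Proof} Using the exponential map we find $Q=\frac12(|\nabla y|^2-|y|^2)$ on $E=TS^2$. For a charged variation Kato's inequality gives $|\nabla\xi|\geq|d|\xi||$. Equality holds if $F=E^\star$ with its Levi-Civita connection and $\xi$ is a function times the identity. So $2\inf\lambda_1(\nabla)$ is the first eigenvalue of $D$ minus $1$, and Corollary \ref{eigen} gives the second assertion.

For the first one use a stereographic coordinate, in which $h=\ell(y)|dy|^2$. Then
$$L-\ell(y)\det v=\tfrac12\ell(y)\,|v_1+iv_2|^2,$$
and $\ell\det v$ is a null Lagrangian. With $y-u(x)$ as normal coordinate, $Q$ is therefore congruent modulo $\NN$ to $\frac12\ell(u)|v_1+iv_2|^2$. This dominates $c\,|v_1+iv_2|^2=c\,(|v|^2-2\det v)$ for some $c>0$, and $\det v\in\NN$. So $\int Q^\nabla(\xi)\geq c\int|\nabla\xi|^2$ for isotropic $\xi$. The inequalities of Kato and Poincar\'e now give (\ref{jacobi}). \bbox

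\subsection{Electromagnetic and Yang--Mills fields}

Let $\X$ be the Minkowski space of dimension $n\geq3$. The field is a potential $y=(A_\beta)$ with values in the Lie algebra of a compact group, $v_{\alpha\beta}=\partial_\alpha A_\beta$, and $L=-\frac14F_{\alpha\beta}\cdot F^{\alpha\beta}$. The Weyl Legendre transform is degenerate, but the freedom offered by $\mathcal{M}$ removes this difficulty. The expression
$$\tfrac12\big(v^\alpha{}_\alpha\cdot v^\beta{}_\beta-v_{\alpha\beta}\cdot v^{\beta\alpha}\big)$$
is a sum of minors with constant coefficients, so it equals $N_{S^1}$ for some form $S^1$. The Lagrangian $\tilde L=L+N_{S^1}$ has degree two in $v$, with leading part
$$-\tfrac12v_{\alpha\beta}\cdot v^{\alpha\beta}+\tfrac12v^\alpha{}_\alpha\cdot v^\beta{}_\beta .$$
This form is nondegenerate. For $\eta$ along a unit vector of the Lie algebra its inverse gives
$$a_X(\eta)=-g(X,X)\,g(\eta,\eta)+\frac{g(X,\eta)^2}{n-1}.$$
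Take $\eta$ spacelike, and $X$ orthogonal to $\eta$ and either timelike or spacelike. We obtain both signs, so Theorem \ref{global} b) applies to $\tilde L$. If $S$ is a Weyl field for $\tilde L$, then $S-S^1$ is a geodesic field for $L$. Hence every smooth solution of the Yang--Mills equations is embedded in a smooth solution of (\ref{HJ}), defined on any prescribed compact set of points and potentials.

\section{Conclusion}

For minimum problems, the method of geodesic fields reaches exactly those extremals whose second variation stays coercive in the presence of gauge fields. The passage from the Weyl theory to the full formalism on $\mathcal{M}$ amounts to testing only isotropic variations. It enlarges the class of extremals, but it does not reach all nondegenerate minimizers. For the relativistic theories considered here every extremal is reached, and the solutions of the Hamilton--Jacobi equation are dense.

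Our construction uses a function without critical points on $D$, so it leaves open the case of a closed manifold $\X$. It also gives no control on the integrability of the slope field. Finally we have not discussed quantization, but Theorem \ref{global} suggests that an approach based on (\ref{HJ}) will have to supplement this equation with further conditions.

\begin{thebibliography}{99}

\bibitem{Boerner} H. Boerner, \emph{\"Uber die Extremalen und geod\"atischen Felder in der Variationsrechnung der mehrfachen Integrale}, Math. Ann. 112 (1936) 187--220.

\bibitem{Cara} C. Carath\'eodory, \emph{\"Uber die Variationsrechnung bei mehrfachen Integralen}, Acta Sci. Math. (Szeged) 4 (1929) 193--216.

\bibitem{Clebsch} A. Clebsch, \emph{\"Uber die zweite Variation vielfacher Integrale}, J. reine angew. Math. 56 (1859) 122--148.

\bibitem{DM} B. Dacorogna and P. Marcellini, {\sl Implicit Partial Differential Equations} (Birkh\"auser, Boston, 1999).

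\bibitem{Dedecker} P. Dedecker, \emph{Calcul des variations, formes diff\'erentielles et champs g\'eod\'esiques}, in {\sl G\'eom\'etrie diff\'erentielle}, Colloq. Intern. CNRS LII (Paris, 1953) 17--34.

\bibitem{Federer} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. 24 (1974) 351--407.

\bibitem{GH} M. Giaquinta and S. Hildebrandt, {\sl Calculus of Variations I, II} (Springer, Berlin, 1996).

\bibitem{Gromov} M. Gromov, {\sl Partial Differential Relations} (Springer, Berlin, 1986).

\bibitem{Helein} F. H\'elein, \emph{Multisymplectic formalism and the covariant phase space}, arXiv:1106.2086.

\bibitem{HK} F. H\'elein and J. Kouneiher, \emph{Finite dimensional Hamiltonian formalism for gauge and field theories}, arXiv preprint, October 2000.

\bibitem{Kastrup} H. Kastrup, \emph{Canonical theories of Lagrangian dynamical systems in physics}, Phys. Rep. 101 (1983) 1--167.

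\bibitem{Klotzler} R. Kl\"otzler, {\sl Mehrdimensionale Variationsrechnung} (Birkh\"auser, Basel, 1970).

\bibitem{KRZ} M. Korda and R. Rios-Zertuche, \emph{The gap between a variational problem and its occupation measure relaxation}, arXiv:2205.14132.

\bibitem{Lavenant} H. Lavenant, \emph{Harmonic mappings valued in the Wasserstein space}, J. Funct. Anal. 277 (2019) 688--785.

\bibitem{Lepage} Th. Lepage, \emph{Sur les champs g\'eod\'esiques du calcul des variations}, Bull. Acad. Roy. Belg. Cl. Sci. 22 (1936) 716--729, 1036--1046.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. Math. 60 (1954) 383--396.

\bibitem{SVM} J. A. Sanders, F. Verhulst and J. Murdock, {\sl Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).

\bibitem{Terpstra} F. J. Terpstra, \emph{Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung}, Math. Ann. 116 (1939) 166--180.

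\bibitem{Uhlmann} A. Uhlmann, \emph{Parallel transport and ``quantum holonomy'' along density operators}, Rep. Math. Phys. 24 (1986) 229--240.

\bibitem{VanHove} L. Van Hove, \emph{Sur la construction des champs de De Donder--Weyl par la m\'ethode des caract\'eristiques}, Bull. Acad. Roy. Belg. Cl. Sci. 31 (1945) 278--285.

\bibitem{Weyl} H. Weyl, \emph{Geodesic fields in the calculus of variation for multiple integrals}, Ann. Math. 36 (1935) 607--629.

\bibitem{Young} L. C. Young, {\sl Lectures on the Calculus of Variations and Optimal Control Theory} (Saunders, Philadelphia, 1969).

\bibitem{Zelikin} M. I. Zelikin, \emph{Field theory for multiple integrals}, arXiv:0911.2372.

\end{thebibliography}
\end{document}
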